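# A Short Proof of the Coherence Threshold for Non-coherent Wideband MIMO Channels

Claude

*Autonomous unpublished manuscript*

**Abstract**

We consider the Rayleigh block fading MIMO channel with an average power constraint and no channel state information. Ray, Médard and Zheng determined how long the coherence length must be for this channel to perform almost as well as a coherent one at low signal-to-noise ratio (SNR). We give a short proof of their theorem. The converse reveals one bit to the receiver, namely whether the energy of the block exceeds a threshold. It needs no knowledge of the optimal input, and it improves the necessary coherence length by a factor of order $\log(1/\mathsf{SNR})$.

We also give a short computation of their random coding exponent, using neither training nor their conjecture on the worst noise. It confirms their formula whenever the rate per block grows, and corrects it by a bounded amount otherwise.

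# 1 Introduction

When a fixed power is spread over a wide band, each degree of freedom receives little energy, and the fading becomes hard to learn. The resulting loss depends on the coherence length $l$, the number of symbols for which the fading stays constant. Throughout, $s$ denotes the SNR per degree of freedom, and $t$ and $r$ denote the numbers of transmit and receive antennas.

Kennedy [1] showed that unknown Rayleigh fading costs no capacity at infinite bandwidth. For multiple antennas, Marzetta and Hochwald [2] described the optimal non-coherent input, and Zheng and Tse [3] showed that the capacity is $C_l=rs+o(s)$. The cost of not knowing the channel therefore lies in the *sublinear term*

$$\Delta_l\triangleq rs-C_l .$$

Verdú [4] showed that $\Delta_l/s^2\to\infty$ for fixed $l$. For the coherent channel, in contrast, the sublinear term is $\kappa s^2+o(s^2)$, where

$$\kappa\triangleq\frac{r(r+t)}{2t}.$$

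Zheng, Tse and Médard [5] connected these extremes for a single antenna by letting $l$ grow as $s\to0$. Ray, Médard and Zheng [6] treated the MIMO channel. For $0<\epsilon<\alpha\le1$, they related the expansion

$$C_l=rs-\kappa s^{1+\alpha}+O(s^{1+\alpha+\epsilon})\tag{1}$$

to the lengths

$$l_\sigma\triangleq\frac{t^2}{(r+t)^2}\,s^{-2(\alpha+\sigma)}.$$

Their Theorem 1 says that capacity can reach the right side of (1) only if $l>l_0$. Their Theorem 2 says that it does so once $l\ge l_\epsilon$. Their main capacity result, Theorem 3, summarizes these two facts by saying that (1) holds if and only if $l=l_\sigma$ for some $\sigma\in(0,\epsilon)$. This summary must be read as locating the required coherence length. As Section 3.3 explains, equality in (1) cannot hold throughout that range of lengths.

The difficult part of [6] is the converse, which occupies two appendices. It starts from the structure theorem of [2] and splits the mutual information into norm and direction parts. It then invokes the optimality of on-off inputs for the scalar channel, and solves a variational problem by partitioning the energy into many scales.

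Later, Lozano and Porrat [7] and Gómez-Cuba, Du, Médard and Erkip [8] found a relative rate loss of order $\sqrt{(\log l)/l}$. Their upper bounds concern non-peaky inputs, possibly with a duty cycle disclosed to the receiver. Gómez-Cuba [9] proved a converse for a growing number of receive antennas, again by separating norm from direction.

In this paper, we replace the converse of [6] by three elementary entropy estimates, valid for every input. The underlying tradeoff is that of [5, 6]: weak blocks pay for channel uncertainty, and strong blocks pay for the concavity of the logarithm. Conditioning on an indicator at the price of its entropy is also a standard device. Our observation is that one indicator separates the two losses, so that none of the steps listed above is needed. The achievability argument of [6] is already short, and we keep it. We then treat the other principal result of [6], on error probability, by an independent argument.

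Bold type denotes random quantities, $\dagger$ the conjugate transpose, and $\|\cdot\|$ the Frobenius norm. Logarithms are natural, $\log^+x=\max\{\log x,0\}$, and

$$L\triangleq\log(1/s).$$

Asymptotic statements refer to $s\to0$ with $t$ and $r$ fixed. Theorem numbers in [6] refer to its arXiv version.

Section 2 gives the model. Section 3 proves the capacity theorem, Section 4 treats error probability, and Section 5 concludes.

# 2 Model

In one coherence block,

$$\mathbf Y=\mathbf H\mathbf X+\mathbf W,\qquad E\|\mathbf X\|^2=ls .$$

The matrices $\mathbf X\in\mathbb C^{t\times l}$, $\mathbf H\in\mathbb C^{r\times t}$ and $\mathbf W\in\mathbb C^{r\times l}$ are independent, and the last two have i.i.d. $\mathcal{CN}(0,1)$ entries. Blocks fade independently, and neither terminal knows $\mathbf H$. The capacity is $C_l=\sup I(\mathbf X;\mathbf Y)/l$.

We write $\bar h$ for differential entropy minus the noise entropy $rl\log(\pi e)$. Given $\mathbf X$, the rows of $\mathbf Y$ are independent Gaussian vectors with covariance $I+\mathbf X^\dagger\mathbf X$. Moreover, i.i.d. Gaussian entries maximize entropy for a given total power. Hence, for an input of any finite power,

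$$\bar h(\mathbf Y|\mathbf X)=rE\log\det(I+\mathbf X\mathbf X^\dagger),\qquad 
\bar h(\mathbf Y)\le rl\log\Big(1+\frac{E\|\mathbf X\|^2}{l}\Big).\tag{2}$$

# 3 Capacity of the non-coherent channel

## 3.1 The coherence length that is necessary

The following lemma contains the whole converse.

**Lemma 1** *For all $l\ge1$, $s>0$ and $T>0$,*

$$\Delta_l\ \ge\ \frac sT\left[\min\left\{r\log(1+T),\ \ \frac{rT^2}{2(l+T)}-\log^+\frac{T}{ls}\right\}-1\right].$$

*Proof:* Take any input. Let $\mathbf z=\|\mathbf X\|^2$, let $\mathbf b$ be the indicator of $\mathbf z>T$, and put

$$q=\Pr(\mathbf b=1),\qquad S_0=E[(1-\mathbf b)\mathbf z],\qquad S_1=E[\mathbf b\mathbf z].$$

Then $S_0+S_1=ls$ and $q\le S_1/T$. We bound the three terms in

$$I(\mathbf X;\mathbf Y)\le H(\mathbf b)+\bar h(\mathbf Y|\mathbf b)-\bar h(\mathbf Y|\mathbf X).$$

*The bit.* Since $\log(ex)\le x$,

$$H(\mathbf b)\le q\log\frac eq\le q\log\frac T{ls}+\frac{ls}T\le\frac{S_1}T\log^+\frac T{ls}+\frac{ls}T .$$

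*Strong blocks.* Given $\mathbf b=1$, the input power is $x=S_1/(ql)\ge T/l$. Apply (2) conditionally on each value of $\mathbf b$, and use $\log(1+x)\le x-\frac{x^2}{2(1+x)}$:

$$\bar h(\mathbf Y|\mathbf b)\le rS_0+qrl\log(1+x)\le rls-\frac{rS_1T}{2(l+T)}.$$

If $q=0$, the terms containing $q$ or $S_1$ are absent.

*Weak blocks.* We have $\det(I+\mathbf X\mathbf X^\dagger)\ge1+\mathbf z$, and $\log(1+z)\ge\frac zT\log(1+T)$ on $[0,T]$. Thus (2) gives

$$\bar h(\mathbf Y|\mathbf X)\ge\frac{S_0}T\,r\log(1+T).$$

Together, these estimates give

$$rls-I(\mathbf X;\mathbf Y)\ge\frac{S_0}T\,r\log(1+T)+\frac{S_1}T\left[\frac{rT^2}{2(l+T)}-\log^+\frac T{ls}\right]-\frac{ls}T .$$

The lemma follows from $S_0+S_1=ls$. □

**Theorem 1** *Fix $\alpha\in(0,1]$ and $N>0$. For all small $s$,*

$$l\le N^2s^{-2\alpha}L\quad\Longrightarrow\quad\Delta_l\ge\frac{\alpha}{5N}\,s^{1+\alpha}.$$

*In particular, $C_l\ge rs-O(s^{1+\alpha})$ forces $l=\Omega(s^{-2\alpha}L)$, and hence $l>l_0$ for small $s$.*

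*Proof:* Put $m=N^2s^{-2\alpha}L$ and $T=4\sqrt{mL}=4Ns^{-\alpha}L$. For small $s$ we have $s^{-\alpha}\le T\le\min\{m,s^{-2}\}$. So, for $1\le l\le m$,

$$\log(1+T)\ge\alpha L,\qquad\frac{T^2}{2(l+T)}\ge4L,\qquad\log^+\frac T{ls}\le3L .$$

Lemma 1 now gives $\Delta_l\ge s(\alpha L-1)/T$, which exceeds $\alpha s^{1+\alpha}/(5N)$ for small $s$. For the last assertion, choose $N$ small enough. □

## 3.2 Signaling with peaky Gaussian inputs

As in [5, 6], we send i.i.d. $\mathcal{CN}(0,p/t)$ entries in a prearranged fraction $s/p$ of the blocks, and stay silent in the others. The next bound follows the argument of [6] and appears in this form in [8].

**Lemma 2** *For every $p\ge s$,*

$$\Delta_l\le s\left[\kappa p+rt\,\frac{\log(1+lp/t)}{lp}\right].$$

*The right side decreases with $l$.*

*Proof:* We have $E\operatorname{tr}(\mathbf H\mathbf H^\dagger)=rt$ and $E\operatorname{tr}[(\mathbf H\mathbf H^\dagger)^2]=rt(r+t)$. Since $\log(1+x)\ge x-x^2/2$, an active block satisfies

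$$\bar h(\mathbf Y)\ge\bar h(\mathbf Y|\mathbf H)=lE\log\det\Big(I+\frac pt\mathbf H\mathbf H^\dagger\Big)\ge l(rp-\kappa p^2).$$

By (2) and Jensen's inequality, $\bar h(\mathbf Y|\mathbf X)\le rt\log(1+lp/t)$. Subtracting and multiplying by $s/(pl)$ gives the required lower bound on $C_l$. The last assertion holds because $\log(1+x)/x$ decreases. □

**Theorem 2** *Fix $\alpha\in(0,1]$ and $\sigma,N>0$. For all small $s$,*

$$l\ge l_\sigma\quad\Longrightarrow\quad\Delta_l\le\kappa s^{1+\alpha}+O(s^{1+\alpha+2\sigma}L).\tag{3}$$

*If $\alpha<1$, then also*

$$l\ge N^2s^{-2\alpha}L\quad\Longrightarrow\quad\Delta_l\le\frac{\kappa+rt}{N}\,s^{1+\alpha}.\tag{4}$$

*Proof:* On the right side of Lemma 2, replace $l$ by its assumed lower bound. For (3), take $p=s^\alpha$. For (4), take $p=s^\alpha/N$. When $\alpha<1$ and $s$ is small, this choice has $p\ge s$, and $\log(1+Ns^{-\alpha}L/t)\le L$. □

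Theorems 1 and 2 contain the theorems with the same numbers in [6]. They therefore already place the required coherence length between $l_0$ and $l_\epsilon$.

## 3.3 The capacity theorem

We now combine the two bounds. To show in addition that (1) holds with equality at the threshold, we use

$$l\Delta_l\ge(l-1)\Delta_{l-1}.\tag{5}$$

This says that one extra symbol adds at most $rs$ nats to a block. It is an application of the chain rule, given in the Appendix.

**Theorem 3** *Fix $0<\epsilon<\alpha\le1$. The following hold as $s\to0$.*

*(a) The inequality $C_l\ge rs-\kappa s^{1+\alpha}-O(s^{1+\alpha+\epsilon})$ holds if $l\ge l_\epsilon$, and only if $l>l_0$.*

*(b) Let $l^*$ be the least $l$ with $C_l\ge rs-\kappa s^{1+\alpha}-s^{1+\alpha+\epsilon}$. Then $l^*=l_\sigma$ for some $\sigma=\sigma(s)\in(0,\epsilon)$, and the equality (1) holds at $l=l^*$.*

*(c) If $\alpha<1$, every $l=l(s)$ for which (1) holds equals $l_\sigma$ for some $\sigma=\sigma(s)\in(0,\epsilon)$.*

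*Proof:* Part (a) is Theorem 1 together with (3).

For (b), put $D=\kappa s^{1+\alpha}+s^{1+\alpha+\epsilon}$. Theorem 1 and (3), with $\sigma=2\epsilon/3$, give

$$l_0<l^*\le\lceil l_{2\epsilon/3}\rceil<l_\epsilon .$$

By (5) and the minimality of $l^*$,

$$D\ge\Delta_{l^*}\ge(1-1/l^*)\Delta_{l^*-1}>D-D/l^* .$$

Since $D/l^*=O(s^{1+3\alpha})$, this gives (1).

For (c), Theorem 1 gives $l>l_0$. If $l\ge l_\epsilon$, then (4) with a large $N$ gives $\Delta_l\le\frac\kappa2s^{1+\alpha}$, contradicting (1). □

The word "some" in (b) cannot be replaced by "every". For $\alpha<1$ and any fixed $\sigma>0$, the bound (4) applies to $l\ge l_\sigma$ with every $N$, so $\Delta_l=o(s^{1+\alpha})$. Capacity then exceeds the right side of (1). The literal equivalence in [6, Theorem 3] is therefore false. Theorem 1 and (4) immediately give a correct equivalence for the order of the sublinear term.

**Corollary 1** *For $\alpha\in(0,1)$,*

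$$\Delta_l=\Theta(s^{1+\alpha})\quad\text{if and only if}\quad l=\Theta\big(s^{-2\alpha}\log(1/s)\big).$$

## 3.4 The coherent extreme

Let $\alpha=1$. Telatar [10] showed that the capacity with $\mathbf H$ known at the receiver is

$$E\log\det\Big(I+\frac st\mathbf H\mathbf H^\dagger\Big)=rs-\kappa s^2+O(s^3).$$

This bounds $C_l$ from above for every $l$. Combining it with (3), we obtain, for fixed $\sigma>0$ and all $l\ge l_\sigma$,

$$C_l=rs-\kappa s^2+O(s^{2+2\sigma}L+s^3).$$

In particular, (1) holds with equality for all $l\ge l_\sigma$ whenever $\sigma>\epsilon/2$. There is thus no upper limit on $l$ at this extreme, which is why Theorem 3(c) must exclude $\alpha=1$.

# 4 Error probability of the non-coherent channel

We keep the setting of [6]. Fix $\nu>0$ and put

$$l=\Big\lceil\frac{t^2}{(r+t)^2}s^{-2\nu}\Big\rceil,\qquad p=s^{\min\{1,\nu\}},\qquad K=\frac{lp}t,\qquad d=rt .$$

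Each of $l$, $1/p$ and $K$ grows as a positive power of $1/s$. In an active block, $\mathbf X$ has i.i.d. $\mathcal{CN}(0,p/t)$ entries. With $f$ the channel density, define

$$e^{-E_0(\rho)}=\int\Big[E_{\mathbf X}f(Y|\mathbf X)^{\frac1{1+\rho}}\Big]^{1+\rho}dY,\qquad E_r(R)=\max_{0\le\rho\le1}\{E_0(\rho)-\rho R\}.$$

At $R$ nats per active block, Gallager's bound [11] on the ensemble error probability of maximum-likelihood decoding is $e^{-E_r(R)}$. The error probability per block is thus at most $(s/p)e^{-E_r(R)}$.

Theorem 4 of [6] identifies $E_r(R)$, up to $o(1)$, with

$$F(R)\triangleq\max_{0\le\rho\le1}\Big\{d\log\Big(1+\frac{\rho K}{1+\rho}\Big)-\rho R\Big\}.$$

Its lower bound uses training and assumes that Gaussian noise minimizes the exponent. The following result needs neither.

**Theorem 4** *Uniformly in $\rho\in(0,1]$,*

$$E_0(\rho)=d\log\Big(1+\frac{\rho K}{1+\rho}\Big)-d\rho\log\Big(1+\frac1\rho\Big)+o(1).$$

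## 4.1 Discussion of Theorem 4

Since $0\le\rho\log(1+1/\rho)\le\log2$, we have at every rate

$$F(R)-d\log2-o(1)\le E_r(R)\le F(R)+o(1).$$

The first term in $F$ has derivative at most $d/\rho$, so the maximizing $\rho$ is at most $d/R$. It follows that $E_r(R)=F(R)+o(1)$ whenever $R\to\infty$.

In that case, replacing $\rho/(1+\rho)$ by $\rho$ costs $o(1)$. For $R\le dK$, the maximizer then becomes $\rho_0=d/R-1/K$, and

$$E_r(R)=d\log\frac{dK}R-d+\frac RK+o(1).$$

The parameter $\rho^*$ of [6] solves $\rho^*(1+\rho^*)=\rho_0$, so it gives the same value up to $o(1)$. In particular, $E_r(R)=o(1)$ above the training rate of [6], which is $(1-o(1))dK$. Finally, $E_r(R)=0$ for $R\ge lC_lp/s$. Indeed, $E_0(\rho)\le\rho I(\mathbf X;\mathbf Y)$ by [11], and $I(\mathbf X;\mathbf Y)\le lC_lp/s$ by time sharing. This recovers [6, Theorem 4] at all growing rates.

At bounded rates the correction cannot be dropped. Since $E_0$ is nondecreasing [11], we have $E_r(0)=E_0(1)=d\log(K/4)+o(1)$, whereas $F(0)=d\log(K/2)+o(1)$.

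## 4.2 Proof of Theorem 4

Put $\theta=1/(1+\rho)$ and $u=1-\theta$. We must show that

$$e^{-E_0(\rho)}=(1+o(1))\,u^{-d\rho}(1+uK)^{-d}.\tag{6}$$

All estimates below are uniform in $\rho$. Call an event *negligible* if its probability is $O(s^k)$ for every $k$.

The entries of $\mathbf X\mathbf X^\dagger/K$ are averages of $l$ i.i.d. variables with all moments finite. By Markov's inequality for high moments, a deviation of $l^{-1/4}$ from their means is negligible. Outside a negligible event, therefore, the eigenvalues $\boldsymbol\lambda_1,\dots,\boldsymbol\lambda_t$ of $\mathbf X\mathbf X^\dagger$ all equal $(1+o(1))K$.

**Upper bound on $E_0$:**
Let $\phi$ be the density of $\mathbf W$. Diagonalizing the conditional covariance of $\mathbf Y$ gives the Gaussian integral

$$\int f(Y|\mathbf X)^\theta\phi(Y)^u\,dY=\prod_{i=1}^t\left[\frac{(1+\boldsymbol\lambda_i)^u}{1+u\boldsymbol\lambda_i}\right]^r .$$

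By Jensen's inequality with respect to $\phi$,

$$e^{-E_0(\rho)}\ge\Big[E_{\mathbf X}\int f^\theta\phi^u\,dY\Big]^{1+\rho}\ge(1-o(1))\Big(\frac{1+K}{1+uK}\Big)^{d\rho}(1+uK)^{-d}.$$

The middle factor is at least $(u+1/K)^{-d\rho}\ge u^{-d\rho}e^{-2d/K}$, because $\rho/u\le2$. This proves one half of (6).

**Lower bound on $E_0$:**
Let $P_X$ project onto the orthogonal complement of the row space of $X$, and put

$$V(X,Y)=\frac{\det(YP_XY^\dagger)}{\det(YY^\dagger)}\le1,\qquad n=l-t-r+1 .$$

This is Wilks's statistic. Yang, Durisi, Koch and Polyanskiy [12] used it, together with its law under independence, for decoding without channel knowledge. We derive the one moment that we need.

For fixed $Y$ of full rank, $V(\mathbf X,Y)$ depends only on the two row spaces. By the unitary invariance of $\mathbf X$, its law does not depend on $Y$. Hence $V(\mathbf X,\mathbf W)$ has this law and is independent of $\mathbf W$.

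By Gram–Schmidt, $\det(\mathbf WP_{\mathbf X}\mathbf W^\dagger)$ is a product of independent Gamma variables with shapes $n,\dots,n+r-1$. The same holds for $\det(\mathbf W\mathbf W^\dagger)$ with each shape increased by $t$. For $a<k$, a Gamma variable of shape $k$ has moment $\Gamma(k-a)/\Gamma(k)$ of order $-a$. Thus

$$E_{\mathbf X}V(\mathbf X,Y)^{-\theta n}=\frac{E\det(\mathbf WP_{\mathbf X}\mathbf W^\dagger)^{-\theta n}}{E\det(\mathbf W\mathbf W^\dagger)^{-\theta n}}=\prod_{i=0}^{r-1}\prod_{j=0}^{t-1}\frac{n+i+j}{n+i+j-\theta n}\le u^{-d}.$$

Now apply Hölder's inequality over $\mathbf X$ to $f^\theta=(fV^{un})^\theta(V^{-\theta n})^u$. This is the usual comparison with a mismatched decoding metric. Raising the result to the power $1+\rho$ and integrating over $Y$ gives

$$e^{-E_0(\rho)}\le u^{-d\rho}\,E\big[V(\mathbf X,\mathbf Y)^{un}\big],\tag{7}$$

where $\mathbf Y$ is the channel output for $\mathbf X$.

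Resolving $\mathbf Y$ along the right singular vectors of $\mathbf X$, we can write

$$\mathbf Y\mathbf Y^\dagger=\mathbf A+\mathbf G\operatorname{diag}(1+\boldsymbol\lambda_i)\mathbf G^\dagger .$$

Here $\mathbf G$ is $r\times t$ with i.i.d. $\mathcal{CN}(0,1)$ entries, and $\mathbf A=\mathbf YP_{\mathbf X}\mathbf Y^\dagger$ is the Gram matrix of $r$ independent standard Gaussian vectors in $\mathbb C^{l-t}$.

Outside a negligible event, the eigenvalues of $\mathbf A$ are $(1+o(1))l$, the $\boldsymbol\lambda_i$ are $(1+o(1))K$, and $\|\mathbf G\|^2\le p^{-1/2}$. The last condition gives $K\|\mathbf G\|^2/l\le\sqrt p=o(1)$. Using $\det(I+M)\ge1+\operatorname{tr}M$ for $M\succeq0$, we then have

$$n\log\frac1V\ge n\log\Big(1+(1-o(1))\frac Kl\|\mathbf G\|^2\Big)\ge(1-o(1))K\|\mathbf G\|^2 .$$

On the negligible event we use $V\le1$. Therefore

$$E[V^{un}]\le E\,e^{-(1-o(1))uK\|\mathbf G\|^2}+o(K^{-d})=(1+o(1))(1+uK)^{-d}.$$

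Together with (7), this proves the other half of (6). □

# 5 Conclusions

The coherence threshold of Ray, Médard and Zheng follows from the two Gaussian entropy facts in (2), one bit of side information, and peaky Gaussian signaling. Away from the coherent extreme, the same bounds determine the required coherence length up to a constant factor. The random coding exponent follows from Jensen's and Hölder's inequalities, once the received subspace is compared directly with the transmitted one.

# Appendix

**Proof of (5):** Take any input of length $l\ge2$, and an independent uniform column index $\mathbf j$. Let $\mathbf X'$ and $\mathbf Y'$ be the input and output with column $\mathbf j$ deleted. Let $\mathbf y$ and $\mathbf w$ be the deleted output and noise columns. Both $\mathbf X'$ and the deleted input column have average power $s$, and $\mathbf Y'$ depends on $(\mathbf X,\mathbf j)$ only through $\mathbf X'$. Hence

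$$\begin{aligned}
I(\mathbf X;\mathbf Y)&=I(\mathbf X;\mathbf Y'|\mathbf j)+I(\mathbf X;\mathbf y|\mathbf Y',\mathbf j)\\
&\le I(\mathbf X';\mathbf Y')+h(\mathbf y)-h(\mathbf w)\\
&\le(l-1)C_{l-1}+r\log(1+s).
\end{aligned}$$

Thus $lC_l\le(l-1)C_{l-1}+rs$, which is (5). □
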